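\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{say}[equation]{}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
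\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Obstructions and symmetries]{Obstructions and symmetries of Gorenstein threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction.}

One passes from one family of Calabi-Yau threefolds to another by contracting and then deforming. The second step is delicate, because the Kuranishi space of a singular Calabi-Yau threefold can be reducible or non-reduced. Gross \cite{Gr} showed that the singular points are to blame: the obstructions to deforming the threefold are detected on the germs of its singularities. He also pointed out how little control one has over the Kuranishi spaces of those germs. They are smooth for complete intersections and Pfaffians, and Altmann \cite{Al} found their equations in the toric case.

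This paper proves a structure theorem for the Kuranishi space of an arbitrary isolated Gorenstein threefold singularity. The structure appears when one remembers the volume form.

\begin{definition}
A {\it Calabi-Yau point} is a pair $(X,\Omega)$, where $X$ is a formal germ of an isolated Gorenstein threefold singularity over $\CC$ and $\Omega$ is a generator of $\omega_X$.
\end{definition}

Write the miniversal base of $(X,\Omega)$ as $R=P/\ga$, where $P$ is a power series ring and $\ga\subseteq\m_P^2$. It is the Kuranishi space of $X$ times a smooth factor, so nothing about the obstructions is lost. A vector field on $R$ is {\it trivial} if its Kodaira-Spencer class vanishes, so that moving along it does not change the isomorphism class of the pair.

\begin{question}
What restrictions are there on the equations $\ga$? Do the individual equations have a geometric meaning?
\end{question}

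Our first answer is that the equations are always in involution. Let $b_2$ be the second Betti number of the link of $X$.

\begin{theorem}[Theorem \ref{main}]
For every Calabi-Yau point one can choose coordinates
\[
P=\CC[[p_1,\ldots,p_r,q_1,\ldots,q_r,z_1,\ldots,z_s]],\qquad s\le b_2,
\]
so that $\ga$ is closed under the Poisson bracket
\[
\{\phi,\psi\}=\sum_{i=1}^r\Big(\frac{\partial\phi}{\partial p_i}\frac{\partial\psi}{\partial q_i}-\frac{\partial\phi}{\partial q_i}\frac{\partial\psi}{\partial p_i}\Big).
\]
For each $\phi\in\ga$, the Hamiltonian vector field $\{\phi,\cdot\}$ on $R$ is trivial.
\end{theorem}

In other words, the Kuranishi space is a coisotropic subscheme. This holds to all orders and includes any nilpotent structure. We do not assume that $X$ is rational, smoothable or quasi-homogeneous, or that it has a crepant resolution. The coordinates are periods of $\Omega$.

For the singularities that arise by contracting Calabi-Yau threefolds there is a converse.

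\begin{theorem}[Theorem \ref{converse}]
If $X$ is canonical, then $s=b_2$, and the trivial vector fields on $R$ are precisely the Hamiltonian vector fields of elements of $\ga$.
\end{theorem}

Trivial vector fields come from symmetries of $(X,\Omega)$ which are broken by deformation. So the equations of the Kuranishi space, up to functions of $z_1,\ldots,z_s$, are the Hamiltonians of broken symmetries. This is simplest when $b_2=0$, which for a canonical singularity means that $X$ is analytically $\QQ$-factorial.

\begin{theorem}[Corollaries \ref{prorep} and \ref{moment}]
Let $X$ be canonical with $b_2=0$. Then the space of first order deformations of $(X,\Omega)$ is symplectic, and the quadratic terms of the equations are the components of the moment map for the action of volume preserving vector fields. Moreover, $X$ is unobstructed if and only if every such vector field extends to every deformation of $(X,\Omega)$.
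\end{theorem}

Example \ref{obstructed} shows that such singularities can be obstructed. In \S\ref{sec5} we also deduce a dimension estimate and a consequence for compact Calabi-Yau threefolds. We do not settle the question left open by \cite[Thm.~4.3]{Gr}, whether every $\QQ$-factorial Calabi-Yau threefold with locally smoothable isolated canonical singularities is smoothable.

The idea of the proof is to fibre the punctured germ by a function $f$, so that the fibres are symplectic surfaces. The second relative de Rham cohomology $H$ is infinite dimensional, but it behaves like that of a K3 surface. It has a symmetric pairing and a filtration $F^2\subseteq F^1\subseteq H$ with $F^2=(F^1)^\perp$, and $F^1$ is the tangent space to the deformations of $(X,\Omega,f)$. The Gauss-Manin operator $\partial$ is skew, and so defines a constant Poisson structure on $H$. It sends the conormal space $F^2$ to $\partial F^2$, which consists of the deformations that change only $f$. This is established in \S\ref{sec2}, after preliminaries in \S\ref{sec1}. In \S\ref{sec3} we eliminate $f$ by a linear symplectic reduction, and in \S\ref{sec4} we specialize to canonical singularities.

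We close with some remarks on earlier work. The closest result is that of Varchenko and Givental \cite{VG}, who used periods to put a Poisson structure on the versal base of a hypersurface singularity. There $\ga=0$. The de Rham differential $H^1(\Omega^1)\to H^1(\Omega^2)$, which is a first order form of our bracket, is central to the work of Namikawa and Steenbrink \cite{NS}. That local obstructions are dual to one-forms is in \cite[Lem.~2.4]{Gr}. Our period map is modelled on those of Kaledin and Verbitsky \cite{KV} and Namikawa \cite{Na2} for symplectic varieties, and the Poisson structure on $H$ is of the kind used by Givental \cite{Gi}. A degenerate Poisson structure also underlies Costello and Li's treatment of Kodaira-Spencer theory on Calabi-Yau manifolds \cite{CL}. For global deformations and smoothings since \cite{Gr}, see Namikawa \cite{Na}, Friedman and Laza \cite{FL}, Friedman \cite{Fr}, Imagi \cite{Im} and Wuebben \cite{Wu}.

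\section{Forms on the punctured spectrum}
\label{sec1}

The facts in this section are standard. We give them in the form in which they will be used.

\begin{say}
\label{setup}
Let $X=\Spec\O$, where $(\O,\m)$ is the complete local ring of an isolated Gorenstein singular point of a complex algebraic threefold. Let $U$ be the complement of the closed point. The letter $A$ denotes an Artin local $\CC$-algebra with residue field $\CC$, and $M$ denotes an $A$-module of finite length. We put $M^\vee=\Hom_\CC(M,\CC)$, and $A[M]=A\oplus M$ with $M^2=0$.

A deformation $X_A=\Spec\O_A$ restricts to a deformation $U_A$ of $U$. All differential forms and vector fields are continuous and relative to $A$. They form locally free sheaves $\Omega^p$ and $\Theta$ on $U_A$. Since $\O$ has depth three,
\begin{equation}
\label{depth}
H^0(U,\O_A\otimes M)=\O_A\otimes M,\qquad H^1(U,\O_A\otimes M)=0.
\end{equation}
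Since $U$ is covered by three affine opens, $H^2(U,\O_A\otimes M)=H^2(U,\O_A)\otimes M$. By \eqref{depth} this is an exact functor of $M$, so $H^2(U,\O_A)$ is a free $A$-module.
\end{say}

\begin{say}
\label{duality}
Let $y_1,y_2,y_3\in\O_A$ lift a system of parameters of $\O$. Then $\O_A$ is finite and free over $A[[y_1,y_2,y_3]]$, and there is a trace on forms which commutes with $d$ \cite[\S16]{Ku}. Taking the trace and then the coefficient of $dy_1\,dy_2\,dy_3/y_1y_2y_3$ defines the residue
\[
\Res:H^2(U,\Omega^3)\to A.
\]
It is independent of the $y_i$ and vanishes on $dH^2(U,\Omega^2)$. For $\E$ locally free on $U_A$, it gives pairings
\[
H^i(U,\E\otimes M)\times H^{2-i}(U,\E^*\otimes\Omega^3\otimes M^\vee)\to\CC.
\]
Grothendieck's local duality says the following. For $i=1$, this is a perfect pairing of finite dimensional spaces. For $i=2$, it identifies the group $H^0$ with the full linear dual of the group $H^2$. It also identifies $H^2$ with the space of $\m$-adically continuous functionals on $H^0$. In particular $H^2(U,\O)$ has countable dimension.
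\end{say}

\begin{say}
Let $\tilde X\to X$ be a resolution obtained by blowing up centres over the closed point, with reduced exceptional divisor $E=\bigcup E_i$ having simple normal crossings. For a divisor $Z$ supported on $E$, put
\[
K(Z)=\Omega^\bullet_{\tilde X}(\log E)(-Z).
\]
If $E_i$ has non-zero coefficient in $Z$, then $K(Z)/K(Z+E_i)$ is acyclic \cite[\S2]{EV}. Indeed, if $t$ is a local equation of $E_i$, contraction with $t\partial_t$ is a null-homotopy for multiplication by that coefficient. By the theorem on formal functions, it follows that
\begin{equation}
\label{acyclic}
\HH^*(\tilde X,K(Z))=0\qquad\text{for } Z\ge E.
\end{equation}
Applying the same remark to negative $Z$ gives
\[
\HH^*(U,\Omega^\bullet)=\HH^*(\tilde X,K(0))=\HH^*(\tilde X,K(0)/K(E)).
\]
The last group is the cohomology of the link \cite{St}.
\end{say}

\begin{lemma}
\label{exact}
\begin{itemize}
\item[(a)] There is an $n$ with $\m^nH^0(U,\Omega^3)\subseteq dH^0(U,\Omega^2)$.
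\item[(b)] If $X$ is canonical, every closed two-form on $U$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $Z\ge E$ with $-Z$ so ample that the terms of $K(Z)$ have no higher cohomology. By \eqref{acyclic}, the complex of global sections of $K(Z)$ is exact. Its last term contains $\m^nH^0(U,\Omega^3)$ for large $n$.

(b) A two-form $\eta$ on $U$ extends to $\tilde X$, because $X$ has a rational singularity \cite{KS}. Its pull-back to each $E_i$ is zero, because $E_i$ is birationally ruled \cite{Re}. Hence $\eta$ is a section of $K(E)$. If $\eta$ is closed, its class in $\HH^2(U,\Omega^\bullet)$ therefore vanishes by \eqref{acyclic}. Since $H^1(U,\O)=0$, it is the differential of a global one-form.
\end{proof}

\begin{say}
\label{functor}
Fix a generator $\Omega$ of $H^0(U,\Omega^3)$. Let $D(A)$ be the set of isomorphism classes of pairs $(X_A,\Omega_A)$, where $X_A$ deforms $X$ and $\Omega_A$ is a relative three-form on $U_A$ reducing to $\Omega$. By \eqref{depth} there is no obstruction to lifting a volume form, so $D$ is smooth over the deformation functor of $X$.

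Given $(X_A,\Omega_A)$, define the divergence by $\mathcal L_\xi\Omega_A=\dv(\xi)\Omega_A$. Let $T^0(M)$ and $T^1(M)$ be the zeroth and first hypercohomology groups on $U$ of
\[
\Theta\otimes M\xrightarrow{\ \dv\ }\O_A\otimes M,
\]
placed in degrees $0$ and $1$. Thus $T^0(M)$ consists of the volume preserving vector fields with coefficients in $M$. The group $T^1(M)$ classifies liftings of the pair to $A[M]$; this is the depth argument of \cite{Sc2}, which we recall in the proof of Proposition \ref{tangent}. A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
\begin{equation}
\label{six}
0\to T^0(M')\to T^0(M)\to T^0(M'')\to T^1(M')\to T^1(M)\to T^1(M'').
\end{equation}
The tangent space $T=T^1(\CC)$ of $D$ sits in an exact sequence
\begin{equation}
\label{Tseq}
0\to\O/\dv H^0(U,\Theta)\to T\to H^1(U,\Theta)\to0.
\end{equation}
Since $\dv(\xi)\Omega=d\iota_\xi\Omega$, Lemma \ref{exact} (a) shows that $T$ is finite dimensional. So $D$ has a hull $R$ by \cite{Sc1}.

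If $M$ is an $R$-module of finite length, take $A=R/\m_R^n$ with $n$ large. A derivation $v:R\to M$ defines a homomorphism $R\to A[M]$, and hence a Kodaira-Spencer class in $T^1(M)$. We call $v$ {\it trivial} if this class is zero. A derivation $R\to R$ is trivial if all its reductions $R\to R/\m_R^n$ are.
\end{say}

\section{Periods}
\label{sec2}

\begin{say}
Choose $f\in\m$ with $df$ nowhere zero on $U$; a general linear form will do. By a {\it triple} over $A$ we mean a deformation $(X_A,\Omega_A)$ together with a lifting $f_A\in\O_A$ of $f$. It has a relative de Rham complex on $U_A$,
\[
\Omega^\bullet_f=\Omega^\bullet/df_A\wedge\Omega^{\bullet-1}.
\]
The line bundle $\Omega^2_f$ is generated by the form $\omega_A$ with $\Omega_A=df_A\wedge\omega_A$. For the triple $(X,\Omega,f)$ itself we put
\[
H=\HH^2(U,\Omega_f^\bullet).
\]
\end{say}

\begin{say}
\label{crystal}
The space $H$ does not change under deformation. We recall why, following \cite{Ha}. Embed $X$ in $Y=\Spec\CC[[w,y_1,\ldots,y_e]]$ so that $w$ restricts to $f$ and $y_1,y_2,y_3$ restrict to a system of parameters. Let $\hat Y$ be the formal completion of the punctured spectrum along $U$. Let $C^\bullet$ be the de Rham complex of $\hat Y$ in the variables $y_i$, with $w$ as a parameter.

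Restriction $C^\bullet\to\Omega^\bullet_f$ is a surjective quasi-isomorphism on sections over affine opens. This is the formal Poincar\'e lemma: if $I$ is the ideal of $U$, the graded pieces of the filtration $I^{n-\bullet}C^\bullet$ are acyclic for $n\ge1$.

Given a triple over $A$, lift the embedding so that $w$ restricts to $f_A$. We obtain a restriction map from $C^\bullet\otimes A$ to the complex $\Omega_f^\bullet$ of $U_A$. The terms are flat over $A$, and the map is a quasi-isomorphism modulo $\m_A$, so it is a quasi-isomorphism. Hence
\begin{equation}
\label{constant}
\HH^2(U_A,\Omega^\bullet_f\otimes M)=H\otimes_\CC M.
\end{equation}
This identification is independent of the embedding: two embeddings are dominated by their fibre product over $\CC[[w]]$, and the complexes $C^\bullet$ for all three compute $H$ compatibly. It therefore respects isomorphisms of triples and base change. The same discussion applies in other degrees and to absolute de Rham complexes, and it respects cup products.

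The {\it period} of a triple is the class $\Pi_A=[\omega_A]\in H\otimes A$. Differentiating coefficients with respect to $w$ is a derivation of $C^\bullet$ commuting with $d$. It induces the Gauss-Manin operator
\[
\partial:H\to H.
\]
The absolute de Rham complex of $\hat Y$ is the shifted cone of this derivation, so there is an exact sequence
\begin{equation}
\label{wang}
\HH^1(U,\Omega_f^\bullet)\xrightarrow{df\wedge}\HH^2(U,\Omega^\bullet)\to H\xrightarrow{\ \partial\ }H.
\end{equation}
\end{say}

\begin{say}
For a triple over $A$, the group $\HH^5(U_A,\Omega^\bullet)$ is the cokernel of $d:H^2(U,\Omega^2)\to H^2(U,\Omega^3)$, so $\Res$ is defined on it. We obtain a symmetric $A$-bilinear pairing on $H\otimes A$,
\[
\langle a,b\rangle=\Res(df_A\wedge a\cup b).
\]
\end{say}

\begin{lemma}
\label{pairing}
This pairing is the $A$-bilinear extension of the pairing on $H$, and $\langle\partial a,b\rangle=-\langle a,\partial b\rangle$.
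\end{lemma}

\begin{proof}
By duality, $\HH^5(U,\Omega^\bullet)$ is dual to the kernel of $d:\O\to H^0(U,\Omega^1)$, and so has dimension one. Consider the \v Cech cocycle $dy_1\,dy_2\,dy_3/y_1y_2y_3$ on $\hat Y$. The residue of its restriction to $U_A$ is the rank of $\O_A$ over $A[[y_1,y_2,y_3]]$, a positive integer independent of the deformation. So this cocycle spans the fifth de Rham cohomology of $\hat Y$, and every class in that group has constant residue. Apply this to $dw\wedge a\cup b$ for $a,b\in H$ to get the first assertion.

If $z$ is a cocycle for $C^\bullet$, its differential in the absolute complex is $\pm dw\wedge\partial z$. Hence $dw\wedge\partial(a\cup b)$ is exact and has residue zero.
\end{proof}

\begin{say}
\label{filtration}
Fix a triple over $A$. Write $a\mapsto\bar a$ for the projection
\[
H\otimes M\to H^2(U,\O_A\otimes M),
\]
and let $F^1(M)$ be its kernel. Let $F^2(M)\subseteq F^1(M)$ consist of the classes $[g\omega_A]$ with $g\in\O_A\otimes M$. Unlike $H$, $\partial$ and the pairing, these depend on the triple. For $M=\CC$ we write $F^1$ and $F^2$.

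Both $\O_A\otimes M$ and $\Omega_f^2\otimes M$ have vanishing $H^1$ by \eqref{depth}. Therefore
\[
F^1(M)=\HH^2(U,\Omega_f^{\ge1}\otimes M),\qquad F^1(M)/F^2(M)=H^1(U,\Omega_f^1\otimes M).
\]
We pair $H\otimes M$ with $H\otimes M^\vee$ into $\CC$ in the evident way.
\end{say}

\begin{lemma}
\label{perp}
\begin{itemize}
\item[(a)] $F^2(M^\vee)^\perp=F^1(M)$ and $F^1(M^\vee)^\perp=F^2(M)$.
\item[(b)] The pairing on $H$ is non-degenerate.
\item[(c)] A linear functional on $F^1$ which vanishes on $[\m^n\omega]$ for some $n$ is of the form $\langle a,\cdot\rangle$ with $a\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{pairing} we may compute the pairing on $U_A$. Then
\begin{equation}
\label{residue}
\langle a,[g\omega_A]\rangle=\Res(\bar a\,g\,\Omega_A).
\end{equation}
By duality this vanishes for all $g$ exactly when $\bar a=0$, which is the first equality. The induced pairing between $F^1(M)/F^2(M)$ and $F^1(M^\vee)/F^2(M^\vee)$ is the cup product on the groups $H^1(\Omega^1_f)$. Exterior product identifies $\Omega^1_f$ with $(\Omega^1_f)^*\otimes\Omega^3$, so this pairing is perfect by \ref{duality}. The second equality follows.

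For (b) and (c), note that the image of $H$ in $H^2(U,\O)$ is the kernel of
\[
d:H^2(U,\O)\to H^2(U,\Omega_f^1),
\]
because the next differential lands in a quotient of $H^1(U,\Omega_f^2)=0$. Up to sign, the transpose of this map is $d:H^0(U,\Omega^1_f)\to H^0(U,\Omega_f^2)$.

(b) An element orthogonal to $H$ has the form $[g\omega]$, by (a). By \eqref{residue}, $g\omega$ annihilates the kernel above. So it lies in the image of the transpose, and is exact.

(c) The functional pulls back to a continuous functional on $H^0(U,\Omega_f^2)$ which kills exact forms. This is an element of the kernel above, so it equals $\bar a$ for some $a\in H$. After subtracting $\langle a,\cdot\rangle$ we have a functional on $F^1/F^2$. That is represented by an element of $F^1$, by the proof of (a).
\end{proof}

\begin{proposition}
\label{tangent}
Fix a triple over $A$.
\begin{itemize}
\item[(a)] Let $B=A[M]$. Then $\Pi_B-\Pi_A$ gives a bijection from the isomorphism classes of liftings of the triple to $B$ onto $F^1(M)$.
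\item[(b)] Let $J\subseteq A$ be an ideal with $J^2=0$, and let $g\in J\O_A$. Replacing $f_A$ by $f_A+g$, with $X_A$ and $\Omega_A$ fixed, changes $\Pi_A$ by $-\partial[g\omega_A]$.
\item[(c)] $\partial F^2(M)\subseteq F^1(M)$, and forgetting the function gives an isomorphism $F^1(M)/\partial F^2(M)\cong T^1(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\Theta_f$ be the dual of $\Omega^1_f$, and let $\mathcal N$ be the normal bundle of $U_A$ in $Y_A$. There is an exact sequence
\[
0\to\Theta_f\to\textstyle\bigoplus\O_A\,\partial_{y_i}\to\mathcal N\to0.
\]
By \eqref{depth}, the embedded liftings of $X_A$ to $B$ correspond to the elements of $H^0(U,\mathcal N\otimes M)$, and this group surjects onto $H^1(U,\Theta_f\otimes M)$.

Take an embedded lifting and an affine cover $\{U_i\}$ of $U$. Lifting the normal field over $U_i$ trivializes $U_B$ there, compatibly with $w$. In this trivialization a function $h$ on $Y_A$ restricts to $h+\nu_i(h)$, where $\nu_i$ is a section of $\bigoplus\O_A\partial_{y_k}\otimes M$. The differences $\xi_{ij}=\nu_j-\nu_i$ lie in $\Theta_f\otimes M$. Write $\omega_B=\omega_A+\beta_i$ in the $i$th trivialization, and put $\gamma_{ij}=\iota_{\xi_{ij}}\omega_A$. Then $\beta_j-\beta_i=d\gamma_{ij}$. Thus $(0,\gamma,\beta)$ is a two-cocycle of $\Omega_f^{\ge1}\otimes M$ for the total differential $\mathsf D=\delta+(-1)^qd$, where $q$ is the \v Cech degree.

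Every class occurs, by the surjectivity just noted. Two liftings have the same class if and only if they are isomorphic over $U$, and such an isomorphism extends by \eqref{depth}. So the liftings are classified by $F^1(M)$.

It remains to identify this class with $\Pi_B-\Pi_A$. Since restriction is a surjective quasi-isomorphism, there is a cocycle $z=(z_{ijk},z_{ij},z_i)$ of $C^\bullet\otimes A$ restricting to $(0,0,\omega_A)$ on $U_A$. Its restriction to $U_B$ represents $\Pi_A\in H\otimes B$. Using the trivialization with the first index, we have
\[
z|_{U_B}-(0,0,\omega_B)=\mathcal Lz-(0,0,\beta),\qquad
\mathcal Lz=(\mathcal L_{\nu_i}z_{ijk},\mathcal L_{\nu_i}z_{ij},\mathcal L_{\nu_i}z_i)|_{U_A}.
\]
Let $u=(-\iota_{\nu_i}z_{ij},\iota_{\nu_i}z_i)|_{U_A}$. Cartan's formula and $\mathsf Dz=0$ give
\[
\mathsf Du=\mathcal Lz+(0,\gamma,0).
\]
Hence $\Pi_B-\Pi_A$ is the class of $(0,\gamma,\beta)$.

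(b) Let $a\in H$ be represented by a cocycle of $C^\bullet$, whose component in $C^0$ consists of functions $a_{ijk}(w,y)$. By \eqref{residue}, $\langle a,\Pi_A\rangle$ is the residue of $a_{ijk}(f_A,y)\Omega_A$. Replacing $f_A$ by $f_A+g$ adds to this
\[
\Res(\overline{\partial a}\,g\,\Omega_A)=\langle\partial a,[g\omega_A]\rangle=-\langle a,\partial[g\omega_A]\rangle.
\]
Now use Lemma \ref{perp} (b).

(c) The function $f_A$ extends to any lifting of the pair, and two extensions differ by an element of $\O_A\otimes M$. So this follows from (a), and from (b) applied to $B$.
\end{proof}

\section{The equations are in involution}
\label{sec3}

The lifting of $f$ is an auxiliary choice with infinitely many parameters. We shall fix it by requiring certain periods to be constant. These periods have to commute with one another and with our coordinates, and the first lemma arranges this.

\begin{lemma}
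\label{split}
There is a decomposition $H=L\oplus N\oplus F^2$ with the following properties.
\begin{itemize}
\item[(a)] $N\oplus F^2=\{a\in H\mid\partial a\in F^1\}$. In particular $c\mapsto\overline{\partial c}$ embeds $L$ in $H^2(U,\O)$.
\item[(b)] The pairing identifies $N$ with the dual of $T=F^1/\partial F^2$.
\item[(c)] $\langle L,\partial N\rangle=0$ and $\langle L,\partial L\rangle=0$.
\item[(d)] The kernel of the skew form $\langle\partial a,a'\rangle$ on $N$ is isomorphic to $\ker\partial/(F^2\cap\ker\partial)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G=\{a\in H\mid\partial a\in F^1\}$. It contains $F^2$ by Proposition \ref{tangent} (c), and $G=(\partial F^2)^\perp$ by Lemmas \ref{pairing} and \ref{perp} (a). So the pairing gives a map $G\to T^\vee$, with kernel $(F^1)^\perp=F^2$.

This map is surjective. Indeed, the image of $[g\omega]$ in $T$ is the deformation $(1+\epsilon g)\Omega$ of the volume form. It vanishes for $g\in\m^n$ and $n$ large, by Lemma \ref{exact} (a). So Lemma \ref{perp} (c) applies to every functional on $T$.

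Choose a complement $N$ to $F^2$ in $G$. This gives (a) and (b). The kernel of the skew form is
\[
N_0=\{a\in N\mid\partial a\in\partial F^2\}.
\]
Subtracting elements of $F^2$ from a basis of $N_0$, we may arrange that $\partial N_0=0$. This gives (d), and now $\partial N$ injects into $T$. By (b), every functional on $\partial N$ is then induced by an element of $N$. Hence $H=G+(\partial N)^\perp$.

The space $H/G$ embeds in $H^2(U,\O)$, so it has a countable basis. Lift one to elements $c_1,c_2,\ldots$ of $(\partial N)^\perp$. The classes $\overline{\partial c_i}$ are linearly independent. By \eqref{residue} and duality, we can therefore add an element of $F^2$ to each $c_j$ in turn so that $\langle\partial c_i,c_j\rangle=0$ for all $i<j$. This affects nothing else, since $F^2\subseteq G\cap(\partial N)^\perp$. Let $L$ be the span of the $c_j$.
\end{proof}

\begin{say}
\label{coordinates}
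Consider the miniversal pair over $R$. We claim that $f$ can be lifted compatibly over the rings $R/\m_R^n$ so that the resulting period $\Pi_R$ satisfies
\begin{equation}
\label{gauge}
\langle c,\Pi_R-\Pi_\CC\rangle=0\qquad\text{for all }c\in L.
\end{equation}
Suppose this has been achieved modulo $\m_R^n$, and lift arbitrarily to the next order. The left side of \eqref{gauge} is then a linear map $L\to J=\m_R^n/\m_R^{n+1}$. By Proposition \ref{tangent} (b), adding $g\in\O\otimes J$ to the function changes this map by
\[
c\mapsto\Res(\overline{\partial c}\,g\,\Omega).
\]
Every linear map $L\to J$ has this form, because $L$ embeds in $H^2(U,\O)$ and $\O$ is the full dual of that space. This proves the claim.

Fix such a lifting. Choose a basis $\{a_i\}$ of $N$, and put
\[
x_i=\langle a_i,\Pi_R-\Pi_\CC\rangle\in\m_R.
\]
By Lemma \ref{split} (b), the $x_i$ form a basis of $\m_R/\m_R^2$. So $R=P/\ga$, where $P=\CC[[x_i]]$ and $\ga\subseteq\m_P^2$. We give $P$ the constant Poisson bracket
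\[
\{x_i,x_j\}=\langle\partial a_i,a_j\rangle.
\]
For a suitable basis the $x_i$ are coordinates $p_1,\ldots,p_r,q_1,\ldots,q_r,z_1,\ldots,z_s$ as in the introduction. By Lemma \ref{split} (d) and \eqref{wang}, we have $s\le b_2$.
\end{say}

\begin{theorem}
\label{main}
The ideal $\ga$ satisfies $\{\ga,\ga\}\subseteq\ga$. For each $\phi\in\ga$, the induced derivation $\{\phi,\cdot\}$ of $R$ is trivial.
\end{theorem}

We first need to know which elements of $F^1(M)$ are tangent to $R$.

\begin{say}
\label{complement}
Let $A=R/\m_R^n$. A derivation $v:R\to M$ can be applied to the coefficients of $\Pi_R$. The result $v\Pi\in H\otimes M$ is the variation of the period in the lifting defined by $v$, so it lies in $F^1(M)$. By construction,
\begin{equation}
\label{vPi}
\langle a_i,v\Pi\rangle=v(x_i),\qquad\langle L,v\Pi\rangle=0.
\end{equation}
By Proposition \ref{tangent} (c), $v$ is trivial if and only if $v\Pi\in\partial F^2(M)$.

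The map $L\otimes A\to H^2(U,\O_A)$, $c\mapsto\overline{\partial c}$, is a map of free $A$-modules which is injective modulo $\m_A$. Hence it is split injective. Choose a complement $L'$ to its image. By duality, $\O_A\otimes M=\Hom_A(H^2(U,\O_A),M)$. Let $Q(M)\subseteq\O_A\otimes M$ consist of the maps vanishing on $L'$. By \eqref{residue},
\begin{equation}
\label{Q}
Q(M)\cong\Hom_\CC(L,M),\qquad g\mapsto\big(c\mapsto\langle c,\partial[g\omega_A]\rangle\big).
\end{equation}
In particular, $Q$ is an exact functor.
\end{say}

\begin{lemma}
\label{slice}
Every element $e$ of $F^1(M)$ has the form $v\Pi+\partial[g\omega_A]$ with $v\in\Der(R,M)$ and $g\in Q(M)$. If $\langle L,e\rangle=0$, then $e=v\Pi$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by \eqref{vPi} and \eqref{Q}. We prove the first by induction on the length of $M$.

Suppose $M=\CC$. Since $\Der(R,\CC)\cong T$, we can write $e=v\Pi+\partial[g_0\omega]$ with $g_0\in\O$. By \eqref{Q}, there is a $g\in Q(\CC)$ such that $\partial[(g_0-g)\omega]$ is orthogonal to $L$. Like every element of $\partial F^2$, it is also orthogonal to $N\oplus F^2$. So it vanishes by Lemma \ref{perp} (b).

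In general, choose an exact sequence $0\to\CC\to M\to M''\to0$. By induction, the image of $e$ in $F^1(M'')$ is $v''\Pi+\partial[g''\omega_A]$. By Proposition \ref{tangent}, $e$ defines a pair over $A[M]$, whose restriction to $A[M'']$ is the pair induced by $v''$. Since $R$ is a hull, the homomorphism $R\to A[M'']$ lifts to $A[M]$. That is, $v''$ lifts to some $v\in\Der(R,M)$. Lift $g''$ to $g\in Q(M)$. Then
\[
e-v\Pi-\partial[g\omega_A]
\]
lies in $F^1(M)$ and in the subspace $H\otimes\CC$ of $H\otimes M$. The map $H^2(U,\O)\to H^2(U,\O_A\otimes M)$ is injective, so this element lies in $F^1$. The case $M=\CC$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi\in\ga$, and take $M=A=R/\m_R^n$. Put
\[
a=\sum_i a_i\otimes\frac{\partial\phi}{\partial x_i}\in N\otimes M.
\]
Choose $c\in L\otimes M$ so that $\overline{\partial(a+c)}\in L'$.

We claim that $a+c$ is orthogonal to $F^1(M^\vee)$. By Lemma \ref{slice}, there are two kinds of element to test. If $v'\in\Der(R,M^\vee)$, then by \eqref{vPi}
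\[
\langle a+c,v'\Pi\rangle=\Big(\sum_i\frac{\partial\phi}{\partial x_i}v'(x_i)\Big)(1)=v'(\phi)(1)=0,
\]
since $\phi$ is zero in $R$. If $g\in Q(M^\vee)$, then by the choice of $c$
\[
\langle a+c,\partial[g\omega_A]\rangle=-\langle\partial(a+c),[g\omega_A]\rangle=0.
\]

Lemma \ref{perp} (a) now gives $a+c\in F^2(M)$. Hence
\[
e=\partial(a+c)\in\partial F^2(M)\subseteq F^1(M).
\]
By Lemma \ref{split} (c), $\langle L,e\rangle=0$. So Lemma \ref{slice} provides a derivation $v:R\to M$ with $e=v\Pi$. It is trivial, because $e\in\partial F^2(M)$. Using Lemma \ref{split} (c) again,
\[
v(x_j)=\langle a_j,\partial(a+c)\rangle=\langle a_j,\partial a\rangle=\{\phi,x_j\}.
\]
Thus the derivation $\{\phi,\cdot\}:P\to R/\m_R^n$ factors through $R$, and is trivial. In particular $\{\phi,\ga\}\subseteq\ga+\m_P^n$. As $n$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Since $\ga\subseteq\m_P^2$, the subspace $\m_P\ga$ is a Lie ideal of $\ga$. So $\ga/\m_P\ga$, the dual of the minimal obstruction space of $X$, is a finite dimensional Lie algebra.
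\end{remark}

\section{Canonical singularities}
\label{sec4}

In this section $X$ is canonical. We keep the coordinates of \ref{coordinates}.

\begin{lemma}
\label{casimir}
$F^2\cap\ker\partial=0$, and $\dim\ker\partial=b_2$.
\end{lemma}

\begin{proof}
Suppose $\partial[g\omega]=0$. By Proposition \ref{tangent}, the first order deformation $(X,\Omega,f+\epsilon g)$ of the triple is trivial. So there is a volume preserving vector field $\xi$ with $\xi(f)=g$. The two-form $\iota_\xi\Omega$ is closed, and its image in $\Omega_f^2$ is $g\omega$. It is exact by Lemma \ref{exact} (b), so $[g\omega]=0$.

Since $H^1(U,\O)=0$, a class in $\HH^1(U,\Omega^\bullet_f)$ is represented by a closed relative one-form $\eta$. Then $df\wedge\eta$ is a closed two-form, hence exact. So the first map in \eqref{wang} is zero, and $\ker\partial\cong\HH^2(U,\Omega^\bullet)$.
\end{proof}

\begin{theorem}
\label{converse}
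Let $X$ be canonical. Then $s=b_2$. A derivation $v:R\to M$ is trivial if and only if
\[
v=\sum_k\{\phi_k,\cdot\}\,m_k\qquad\text{for some }\phi_k\in\ga,\ m_k\in M.
\]
The trivial derivations $R\to R$ are precisely the $\{\phi,\cdot\}$ with $\phi\in\ga$.
\end{theorem}

\begin{proof}
Lemmas \ref{split} (d) and \ref{casimir} give $s=b_2$. Derivations of the displayed form are trivial by Theorem \ref{main}.

Conversely, suppose $v\Pi=\partial b$ with $b\in F^2(M)$. Use the constant decomposition of $H$ to write
\[
b=c+a+b',\qquad c\in L\otimes M,\quad a=\sum a_i\otimes n_i\in N\otimes M,\quad b'\in F^2\otimes_\CC M.
\]
By \eqref{vPi} and Lemma \ref{split} (c), $\partial b'$ is orthogonal to $L$. It is also orthogonal to $N\oplus F^2$. So $\partial b'=0$, and $b'=0$ by Lemma \ref{casimir}.

Thus $a+c\in F^2(M)$. It is therefore orthogonal to $v'\Pi$ for every $v'\in\Der(R,M^\vee)$, which by \eqref{vPi} says that
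\[
\sum_i v'(x_i)(n_i)=0.
\]
Now $\Der(R,M^\vee)$ is exactly the annihilator of the subspace of $\bigoplus_iM$ spanned by the vectors $(m\,\partial\phi/\partial x_i)_i$, for $\phi\in\ga$ and $m\in M$. These spaces are finite dimensional, so $n_i=\sum_k m_k\,\partial\phi_k/\partial x_i$ for suitable $\phi_k$ and $m_k$. Then
\[
v(x_j)=\langle a_j,\partial a\rangle=\sum_k\{\phi_k,x_j\}\,m_k,
\]
as required.

Finally, $\phi\mapsto\{\phi,\cdot\}$ is a $P$-linear map $\ga\to\Der(R,R)\subseteq\bigoplus_iR$. Its image is closed in the $\m_R$-adic topology. The last assertion follows by taking $M=R/\m_R^n$ for all $n$.
\end{proof}

\begin{corollary}
\label{prorep}
For $X$ canonical, the following are equivalent.
\begin{itemize}
\item[(i)] $D$ is pro-representable.
\item[(ii)] Every volume preserving vector field on $X$ extends to a volume preserving relative vector field on every infinitesimal deformation of $(X,\Omega)$.
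\item[(iii)] $\ga$ is generated by power series in $z_1,\ldots,z_s$ alone.
\end{itemize}
In particular, if $b_2=0$ then $X$ is unobstructed if and only if \textup{(ii)} holds.
\end{corollary}

\begin{proof}
The Kodaira-Spencer map $\Der(R,M)\to T^1(M)$ is surjective because $R$ is a hull, and it is bijective for $M=\CC$. We show that each condition is equivalent to
\[
(*)\qquad\Der(R,M)\to T^1(M)\text{ is injective for all }M.
\]
By induction on length, $(*)$ holds if and only if $T^1$ is left exact. By \eqref{six}, this holds if and only if $T^0$ is right exact.

Right exactness of $T^0$ implies (ii). Conversely, (ii) says that the map $T^0(A)\otimes_AM\to T^0(M)$ is surjective for $M=\CC$. By induction on length it is then surjective for all $M$, so $T^0$ is right exact.

Clearly (i) implies $(*)$. Conversely, the automorphisms of a deformation over $A$ are the exponentials of the elements of $T^0(\m_A)$. If $T^0$ is right exact, they lift along surjections of Artin rings. Then $D$ is pro-representable by \cite{Sc1}.

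By Theorem \ref{converse}, $(*)$ is equivalent to $\{\ga,P\}\subseteq\ga$. This says that $\ga$ is stable under all $\partial/\partial p_i$ and $\partial/\partial q_i$, and it follows from (iii). Conversely, suppose that $\ga$ is stable under $\partial/\partial t$, for $t$ one of these variables. If $\phi\in\ga$, then
\[
\phi|_{t=0}=\sum_{k\ge0}\frac{(-t)^k}{k!}\frac{\partial^k\phi}{\partial t^k}\in\ga.
\]
The same applies to the derivatives of $\phi$. So all coefficients of $\phi$, as a series in the $p_i$ and $q_i$, lie in $\ga$. This is (iii).
\end{proof}

The Lie algebra $\mathfrak g=T^0(\CC)$ of volume preserving vector fields acts on $T$. Up to sign, this action is the connecting map
\[
\mathfrak g\to T^1(\m_R/\m_R^2)=T\otimes T^\vee=\End(T)
\]
of \eqref{six}, for $M=R/\m_R^2$ and $M''=\CC$.

\begin{corollary}
\label{moment}
Let $X$ be canonical. The image of $\mathfrak g$ in $\End(T)$ consists of the linear Hamiltonian vector fields of the quadratic terms of elements of $\ga$. If $b_2=0$, and $\sigma$ is the resulting symplectic form on $T$, then these quadratic terms are exactly the forms
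\[
u\mapsto\sigma(\xi\cdot u,u),\qquad\xi\in\mathfrak g.
\]
\end{corollary}

\begin{proof}
A trivial derivation $R\to R/\m_R^2$ takes values in $\m_R/\m_R^2$, and so is an element of $\End(T)$. By \eqref{six}, the elements so obtained form the image of $\mathfrak g$. By Theorem \ref{converse}, they are also the reductions of the $\{\phi,\cdot\}$ with $\phi\in\ga$. If the bracket is non-degenerate, a quadratic form is recovered from its Hamiltonian vector field by the displayed formula, up to a fixed scalar.
\end{proof}

\section{Applications and examples}
\label{sec5}

Let $\tau=\dim H^1(U,\Theta)$ be the Tjurina number of $X$, and let $\alpha$ be the codimension of the exact forms in $H^0(U,\Omega^3)$. If $X$ is canonical and quasi-homogeneous, all three-forms have positive weight, so $\alpha=0$.

\begin{corollary}
\label{dimension}
Let $X$ be an isolated Gorenstein threefold singularity.
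\begin{itemize}
\item[(a)] Every generically reduced component of the Kuranishi space of $X$, and in particular every smoothing component, has dimension at least $(\tau-\alpha-b_2)/2$.
\item[(b)] Suppose $X$ is canonical and $b_2=0$. Then the codimension in $\Spec P$ of a generically reduced component of $\Spec R$ equals the rank of the trivial vector fields at its generic point.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\p\subseteq P$ be a minimal prime of $\ga$ with $\ga P_\p=\p P_\p$. Over the fraction field of $P/\p$, the differentials of elements of $\ga$ span a space of dimension $\height\p$. This space is isotropic by Theorem \ref{main}. So $\height\p\le r+s$, and $\dim P/\p\ge r$.

By \eqref{Tseq}, $2r+s=\tau+\alpha$, and $R$ is a power series ring in $\alpha$ variables over the hull of $X$. The corresponding component for $X$ thus has dimension at least
\[
r-\alpha=(\tau-\alpha-s)/2\ge(\tau-\alpha-b_2)/2.
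\]
Smoothing components are generically smooth by openness of versality. This proves (a). In (b) the bracket is non-degenerate, so by Theorem \ref{converse} the trivial vector fields also have rank $\height\p$.
\end{proof}

\begin{corollary}
Let $V$ be a projective Calabi-Yau threefold whose singularities are isolated, canonical and analytically $\QQ$-factorial. If $\Def(V)$ is singular, then at some singular point of $V$ there is a volume preserving vector field which fails to extend to some deformation of that Calabi-Yau point.
\end{corollary}

\begin{proof}
Otherwise the local Kuranishi spaces are smooth, by Corollary \ref{prorep}. By \cite[Thms.~1.9 and 2.2]{Gr}, the hull of $V$ is then $S/J$ with $S$ regular, and there is an ideal $J'\subseteq J$ with the following properties. It has the same radical as $J$, it has the same linear terms as $J$, and it is generated by as many elements as there are independent linear terms. So $S/J'$ is regular, and $J=J'$.
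\end{proof}

\begin{example}
The two classical cases lie at opposite extremes. For a complete intersection, $\ga=0$. For an isolated toric Gorenstein singularity defined by a polygon with $k$ sides, $\tau=k-3=b_2$ \cite{Al} and $\alpha=0$. Hence $r=0$, and all of Altmann's equations involve only the $z_i$. So for canonical complete intersections and for toric singularities, volume preserving vector fields always extend.
\end{example}

\begin{example}
\label{obstructed}
Here is an obstructed canonical singularity with $b_2=0$. Let $E=\PP(1,2,3)$. This is a del Pezzo surface of degree $6$ with an $A_1$ point and an $A_2$ point. Since $H^2(E,\Theta_E)=0$ \cite[Lem.~5.6]{Gr}, it has a smoothing $t:\E\to\Delta$ with non-singular total space.

Let $W$ be the total space of $\omega_\E$. Choose a section $g$ of $\omega_\E^{-1}$ not vanishing at the two singular points of $E$, and regard it as a function on $W$. The hypersurface
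\[
Y_\epsilon=\{t-g=\epsilon\}\subseteq W
\]
has trivial canonical bundle. For small $\epsilon$ it is non-singular near the zero section, which it meets in the divisor $\E_\epsilon$ with normal bundle $\omega_{\E_\epsilon}$. Contracting the zero section gives a flat family $X_\epsilon$ of isolated canonical Gorenstein singularities.

The link of $X_0$ has $b_2=0$, because $b_2(E)=1$ and $b_3(E)=0$. For $\epsilon\ne0$, the singularity of $X_\epsilon$ is the cone over a non-singular del Pezzo surface of degree $6$ \cite[Prop.~5.4]{Gr}, whose Kuranishi space is reducible \cite{Al}. So $X_0$ is obstructed, by openness of versality. Here $\ga$ is a non-zero involutive ideal in a symplectic power series ring. By Corollary \ref{prorep}, $X_0$ has a volume preserving vector field which does not extend.
\end{example}

\begin{remark}
Theorem \ref{converse} fails without the assumption that $X$ is canonical. Let $X$ be the cone over a non-singular quartic surface, with its homogeneous volume form. Then $\ga=0$. But the Euler vector field preserves $\Omega$ and acts non-trivially on $T$, so there are non-zero trivial derivations.
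\end{remark}

\begin{thebibliography}{Na2}

\bibitem[Al]{Al} K.\ Altmann, {\it The versal deformation of an isolated toric Gorenstein singularity}, Invent.\ Math.\ {\bf 128} (1997), 443--479.

\bibitem[CL]{CL} K.\ Costello and S.\ Li, {\it Quantum BCOV theory on Calabi-Yau manifolds and the higher genus B-model}, arXiv:1201.4501.

\bibitem[EV]{EV} H.\ Esnault and E.\ Viehweg, {\it Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fr]{Fr} R.\ Friedman, {\it Unobstructed deformations for singular Calabi-Yau varieties}, arXiv:2506.09857.

\bibitem[FL]{FL} R.\ Friedman and R.\ Laza, {\it Deformations of singular Fano and Calabi-Yau varieties}, arXiv:2203.04823.

\bibitem[Gi]{Gi} A.\ Givental, {\it Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Vieweg, 2004, 91--112.

\bibitem[Gr]{Gr} M.\ Gross, {\it Deforming Calabi-Yau threefolds}, Math.\ Ann.\ {\bf 308} (1997), 187--220; revised version, arXiv:alg-geom/9506022.

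\bibitem[Ha]{Ha} R.\ Hartshorne, {\it On the de Rham cohomology of algebraic varieties}, Publ.\ Math.\ IH\'ES {\bf 45} (1975), 5--99.

\bibitem[Im]{Im} Y.\ Imagi, {\it Deformations of compact Calabi-Yau and Fano varieties with isolated singularities}, arXiv:2609.00758.

\bibitem[KV]{KV} D.\ Kaledin and M.\ Verbitsky, {\it Period map for non-compact holomorphically symplectic manifolds}, Geom.\ Funct.\ Anal.\ {\bf 12} (2002), 1265--1295.

\bibitem[KS]{KS} S.\ Kebekus and C.\ Schnell, {\it Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J.\ Amer.\ Math.\ Soc.\ {\bf 34} (2021), 315--368.

\bibitem[Ku]{Ku} E.\ Kunz, {\it K\"ahler differentials}, Vieweg, 1986.

\bibitem[Na]{Na} Y.\ Namikawa, {\it Deformation theory of Calabi-Yau threefolds and certain invariants of singularities}, J.\ Algebraic Geom.\ {\bf 6} (1997), 753--776.

\bibitem[Na2]{Na2} Y.\ Namikawa, {\it Flops and Poisson deformations of symplectic varieties}, Publ.\ RIMS {\bf 44} (2008), 259--314.

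\bibitem[NS]{NS} Y.\ Namikawa and J.\ Steenbrink, {\it Global smoothing of Calabi-Yau threefolds}, Invent.\ Math.\ {\bf 122} (1995), 403--419.

\bibitem[Re]{Re} M.\ Reid, {\it Canonical 3-folds}, in: G\'eom\'etrie alg\'ebrique, Angers 1979, Sijthoff and Noordhoff, 1980, 273--310.

\bibitem[Sc1]{Sc1} M.\ Schlessinger, {\it Functors of Artin rings}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 130} (1968), 208--222.

\bibitem[Sc2]{Sc2} M.\ Schlessinger, {\it Rigidity of quotient singularities}, Invent.\ Math.\ {\bf 14} (1971), 17--26.

\bibitem[St]{St} J.\ Steenbrink, {\it Mixed Hodge structures associated with isolated singularities}, Proc.\ Sympos.\ Pure Math.\ {\bf 40}, Part 2 (1983), 513--536.

\bibitem[VG]{VG} A.\ Varchenko and A.\ Givental, {\it Mapping of periods and intersection form}, Funct.\ Anal.\ Appl.\ {\bf 16} (1982), 83--93.

\bibitem[Wu]{Wu} B.\ J.\ Wuebben, {\it Smoothing Calabi-Yau threefolds with nodes and del Pezzo cone points}, arXiv:2610.35915.

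\end{thebibliography}

\end{document}
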